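\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\gc}{{\mathfrak g}_{\mathbb C}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\bl}{{\boldsymbol\lambda}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ptr}{ptr}

\title[Metaplectic limits of quantum representations]{Metaplectic limits of quantum representations of mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent
{\bf Abstract.} We find a large level limit of the quantum representations of mapping class groups for every genus, every choice of boundary labels and every compact simple simply connected group $G$. The limit factors through $Sp(2g,{\mathbb Z})$ and is the $G$-equivariant part of a tensor power of the metaplectic representation. It accounts for all sequences of vectors whose labels are at most of the order of the square root of the level. For $G=SU(2)$, genus zero and the closed torus give two theorems of Freedman and Krushkal. It follows that the Torelli group has almost invariant vectors in every genus. We also show that in genus at least three the quantum $SU(2)$ representations of the whole mapping class group have none, even up to phase.

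\medskip

\section{Introduction and statement of results}

Let $G$ be a compact simple simply connected Lie group. The Witten--Reshetikhin--Turaev theory at level $k$ gives a projective unitary representation $\rho_k$ of the mapping class group of a surface. Freedman and Krushkal \cite{FK} proved two theorems about these representations for $G=SU(2)$ and $k\to\infty$. In genus zero they have almost invariant vectors. For the closed torus they converge in the Fell topology to the odd part of the metaplectic representation of $SL(2,{\mathbb Z})$. The last section of \cite{FK} asks two questions about closed surfaces of higher genus. Do the $\rho_k$ have almost invariant vectors? Do they have a limit, and could it be the metaplectic representation of $Sp(2g,{\mathbb Z})$?

The closest later result is due to March\'e and Narimannejad \cite{MN}. They showed that for $SU(2)$, in every genus, $\rho_k\otimes\bar\rho_k$ converges to the representation on functions on the character variety; Costantino and Martelli \cite{CM} gave another proof for punctured surfaces. Charles described the semiclassical behavior of $\rho_k$ itself for the torus and any $G$ \cite{C1}, and for smooth moduli spaces of $SU(N)$ connections \cite{C2}. Finite dimensional limits were found for the four-holed sphere \cite{AMU} and the one-holed torus \cite{Sa}. These results do not describe $\rho_k$ in higher genus near the trivial connection, which is a singular point of the moduli space. We show that this is where both theorems of \cite{FK} come from, and extend them to all surfaces and all $G$.

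{\bf Notation.} $\Sigma$ is a compact connected oriented surface of genus $g\geq 0$ with $n\geq0$ boundary components, and $\widehat\Sigma$ is obtained by capping them with disks. The mapping class group $\MM^n_g$ fixes $\partial\Sigma$ pointwise. The {\em Torelli group} $\II^n_g$ is the kernel of its action on $H_1(\widehat\Sigma;{\mathbb Z})$, so $\II^n_0=\MM^n_0$. The boundary components are labelled by irreducible representations $U_1,\ldots,U_n$ of $G$, and $U=U_1\otimes\cdots\otimes U_n$. The space of $\rho_k$ is $V_k$. Unit vectors $v_k\in V_k$ are {\em almost invariant} under a subgroup if, for each of its elements $f$, the distance from $\rho_k(f)v_k$ to the line ${\mathbb C}v_k$ tends to zero. For linear representations the line is replaced by the vector $v_k$.

\begin{thm}\label{invariant theorem}
{\rm (a)} Fix $G$, $\Sigma$ and boundary labels such that $V_k\neq0$ for large $k$. Then the restrictions of the $\rho_k$ to the Torelli group have almost invariant vectors. If $\Sigma$ is closed and $g\geq2$, the restrictions of the linear representations $\rho_k\otimes\bar\rho_k$ have almost invariant vectors which are orthogonal to all vectors fixed by the Torelli group.

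{\rm (b)} Let $g\geq3$ and let $\dim G$ be odd, for instance $G=SU(2)$. Then no subsequence of the representations $\rho_k$ of $\MM^n_g$ has almost invariant vectors, even if the boundary labels vary with $k$.
\end{thm}

For $g=0$ and $G=SU(2)$, part (a) is the existence of almost invariant vectors in \cite[Theorem 1]{FK}. Part (b) answers the first question above for all $g\geq3$. It is a short consequence of the known form of the projective anomaly. It does not cover genus two, and it does not decide property (T); see section \ref{comments}.

Part (a) follows from our main result. Let $\g$ be the Lie algebra of $G$, regarded as a Euclidean space, and let $\omega$ be the metaplectic representation of $Sp(2g,{\mathbb Z})$ on $L^2({\mathbb R}^g)$. The tensor power $\omega^{\otimes\dim G}$ acts on $L^2(\g^g)$ and commutes with the adjoint action of $G$. Therefore $\MM^n_g$ acts projectively, through $Sp(2g,{\mathbb Z})$, on
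$$\HH=\big(L^2(\g^g)\otimes U\big)^G .$$
Call this representation $\Theta$. The Dehn twist $\tau_\gamma$ along a curve $\gamma$ is represented by canonical unitary operators $T_k(\gamma)$ on $V_k$ and $T(\gamma)$ on $\HH$, defined in sections \ref{quantum} and \ref{metaplectic}.

\begin{thm}\label{convergence theorem}
Fix $G$, $\Sigma$ and the boundary labels. There are linear contractions $I_k\colon\HH\to V_k$ such that, for every $\psi\in\HH$ and every simple closed curve $\gamma\subset\Sigma$,
$$\|I_k\psi\|\longrightarrow\|\psi\|,\qquad \|T_k(\gamma)I_k\psi-I_kT(\gamma)\psi\|\longrightarrow0\qquad (k\to\infty).$$
In particular the quantum representations $\rho_k$ converge to $\Theta$ in the Fell topology.
\end{thm}

The last statement means that for each $\psi\in\HH$ there are $v_k\in V_k$ with $\langle\rho_k(w)v_k,v_k\rangle\to\langle\Theta(w)\psi,\psi\rangle$ for every word $w$ in Dehn twists. No phases have to be adjusted.

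In genus zero $\Theta$ is trivial. For the closed torus and $G=SU(2)$ the space $\HH$ consists of the radial functions on ${\mathbb R}^3$. The map $\psi\mapsto t\,\psi(|t|)$ identifies it with $L^2_{\rm odd}({\mathbb R})$ and takes the Laplacian to $d^2/dt^2$, so this case is \cite[Theorem 2]{FK}. For a closed surface of genus $g$ the $SU(2)$ limit is the $SO(3)$-invariant part of $\omega^{\otimes3}$.

Fell limits are far from unique, and the next theorem singles out $\Theta$. Each simple closed curve $\gamma$ splits $V_k$ into summands indexed by dominant weights $\lambda$, the labels of $\gamma$. Let $P_k(\gamma,R)$ be the projection onto the summands with $|\lambda|>R\sqrt k$. Call a bounded sequence $v_k\in V_k$ {\em tight} if
$$\lim_{R\to\infty}\ \limsup_{k\to\infty}\ \|P_k(\gamma,R)v_k\|=0$$
for every nonseparating curve $\gamma$.

\begin{thm}\label{tight theorem}
The sequence $I_k\psi$ is tight for every $\psi\in\HH$. Conversely, for every tight sequence $v_k$ there is $\psi\in\HH$ such that $\|v_k-I_k\psi\|\to0$ along a subsequence.
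\end{thm}

The vectors used for the torus in \cite{FK} are tight. In higher genus such vectors cannot produce the limit suggested there.

\begin{corol}\label{not omega}
Let $g\geq2$ and let $f\in L^2({\mathbb R}^g)$ be nonzero. The matrix coefficients of a tight sequence cannot converge to those of $f$ under $\omega$, whatever phases are assigned to the Dehn twists.
\end{corol}

The proof of theorem \ref{convergence theorem} uses no $6j$-symbols. We measure a strand with a label of size $\sqrt k$ by winding a strand with a fixed label around it. In the limit this assigns to each strand a position in $\g$. The positions commute, and pure braids become Gaussians in them.

Several ideas here have precedents. Integrals of such Gaussians over adjoint orbits are the leading term of Reshetikhin's formula for colored Jones polynomials, developed by Rozansky \cite{Ro}. The functor in section \ref{position} is a form of de-equivariantization \cite{DR}, \cite{Mu}. A formal perturbative theory at the trivial connection is constructed in \cite{CL}, and symplectic groups appear in reductions of $\rho_k$ modulo a prime in \cite{GM}. A limit of the doubled theory with labels of size $k$ is studied in \cite{GJTW}.

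Section \ref{quantum} lists the facts about quantum representations that we use. Theorem \ref{invariant theorem}(b) is proved in section \ref{anomaly}. The positions are constructed in section \ref{position} and applied in section \ref{metaplectic} to prove theorems \ref{convergence theorem} and \ref{invariant theorem}(a). Theorem \ref{tight theorem} and corollary \ref{not omega} are proved in section \ref{tight}. The last section describes what remains open.

\section{Quantum representations}\label{quantum}

This section fixes conventions and states the standard results that we need. The references are \cite[Chapters 3 and 5]{BK} and \cite[Chapters IV and V]{Tu}, and \cite{We} for unitarity.

We take $\g=\sqrt{-1}\,{\rm Lie}(G)$, so that $x\in\g$ acts on a unitary representation $W$ by a Hermitian operator $x_W$. The invariant inner product is normalized so that long roots have square length $2$. Weights are regarded as vectors in a Cartan subalgebra of $\g$. Let $\ell$ be the rank, $P$ the weight lattice, $\delta$ half the sum of the positive roots, and $h$ the dual Coxeter number. Set
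$$r=k+h,\qquad x_\lambda=(\lambda+\delta)/\sqrt r .$$

Let $\CC_k$ be the unitary modular category of $G$ at level $k$. Its simple objects are the dominant weights $\lambda$ with $(\lambda,\alpha_0)\leq k$, where $\alpha_0$ is the highest root. The product $\lambda\otimes\mu$ decomposes as it does for $G$ if $(\lambda+\mu,\alpha_0)\leq k$. The quantum dimensions $d_\lambda$ and $D=(\sum d_\lambda^2)^{1/2}$ are given by
\begin{equation}\label{dimensions}
d_\lambda=\prod_{\alpha>0}\frac{\sin(\pi(\lambda+\delta,\alpha)/r)}{\sin(\pi(\delta,\alpha)/r)},\qquad
\frac1D=\frac{{\rm covol}(P)}{r^{\ell/2}}\prod_{\alpha>0}2\sin\frac{\pi(\delta,\alpha)}r .
\end{equation}
We write $m_\lambda=d_\lambda^2/D$. Let $C_X\in\End(X)$ act by $(\lambda,\lambda+2\delta)$ on the summands of $X$ of type $\lambda$, and put $\Omega_{X,Y}=\frac12(C_{X\otimes Y}-C_X\otimes1-1\otimes C_Y)$. The twist $\theta$ and the braiding $\sigma$ are unitary, and
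\begin{equation}\label{twist}
\theta_X=e^{\pi iC_X/r},\qquad M_{X,Y}:=\sigma_{Y,X}\sigma_{X,Y}=\theta_{X\otimes Y}(\theta_X^{-1}\otimes\theta_Y^{-1})=e^{2\pi i\Omega_{X,Y}/r}.
\end{equation}
The categorical trace is $\Tr$, and $\ptr_W$ is the partial trace over a last tensor factor $W$. For simple $\lambda$ and $W$,
\begin{equation}\label{hopf}
\ptr_W M_{\lambda,W}=\sum_\nu e^{2\pi i(\lambda+\delta,\nu)/r},
\end{equation}
where $\nu$ runs over the weights of $W$ with multiplicity.

On fixed objects, $\CC_k$ tends to the category $\Rep G$ of finite dimensional unitary representations. Precisely, let $W,W'$ be direct sums of tensor products of irreducible representations, and use the same letters for the corresponding objects of $\CC_k$.

\smallskip
\noindent
{\bf Classical limit.} {\em For large $k$ there are linear bijections $f\mapsto f_k$ from $\Hom_G(W,W')$ to $\Hom_{\CC_k}(W,W')$ with $\|f_k\|\to\|f\|$. Up to errors tending to zero in norm, they preserve identities, compositions, tensor products and adjoints, and take the flip to $\sigma$.}
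\smallskip

This expresses continuity of the quantum group at $q=1$. A fixed Weyl module can be realized on a space independent of $q$, with the action and the inner product continuous in $q$. The spaces of intertwiners have constant dimension near $q=1$, so they vary continuously, and $f_k$ may be taken to be the orthogonal projection of $f$. The $R$-matrix tends to the identity. So does the normalized $R$-matrix which defines the inner product on a tensor product in \cite{We}.

We turn to surfaces. By the gluing axiom, cutting along a simple closed curve $\gamma$ decomposes $V_k$ orthogonally according to the label $\lambda$ of $\gamma$. Define $T_k(\gamma)$ to be $\theta_\lambda$ on the summand with label $\lambda$. It represents the Dehn twist $\tau_\gamma$, whose handedness is fixed by this convention (\cite{FK} uses the inverse). The operator $\rho_k(f)$ takes the decomposition for $\gamma$ to the one for $f(\gamma)$, so
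\begin{equation}\label{conjugation}
T_k(f(\gamma))=\rho_k(f)\,T_k(\gamma)\,\rho_k(f)^{-1}.
\end{equation}
If $w$ is a word in Dehn twists, $\rho_k(w)$ denotes the corresponding product of the $T_k(\gamma)^{\pm1}$.

Cut $\Sigma$ along meridians $a_1,\ldots,a_g$ of its handles. The result is a sphere $\Sigma_0$ with $2g+n$ holes, which we arrange in a row. This gives the model
$$V_k=\Hom(\one,A^{\otimes g}\otimes U)=\bigoplus_{\bl}\Hom(\one,X_{\bl}\otimes U),\qquad \langle v,v'\rangle=v'^*v,$$
where
$$A=\bigoplus_\lambda\lambda^*\otimes\lambda,\qquad \bl=(\lambda_1,\ldots,\lambda_g),\qquad X_\bl=\lambda_1^*\otimes\lambda_1\otimes\cdots\otimes\lambda_g^*\otimes\lambda_g .$$
The framed pure braid group on $2g+n$ strands acts on $V_k$ through $\sigma$ and $\theta$. For $\gamma\subset\Sigma_0$ the operator $T_k(\gamma)$ is the action of the full framed twist of the strands enclosed by $\gamma$. In particular, if $\gamma_J$ is the round curve enclosing an interval $J$ of holes, then $T_k(\gamma_J)$ is the twist $\theta_J$ of the product of the factors in $J$. The twists of intervals generate the framed pure braid group.

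Let $e_\lambda\colon\one\to\lambda^*\otimes\lambda$ be the coevaluation divided by $\sqrt{d_\lambda}$; it is an isometry. The $S$-matrix of the one-holed torus is the unitary $S\in\End(A)$ with components
\begin{equation}\label{S matrix}
S_{\mu\lambda}=\sqrt{m_\lambda m_\mu}\;K_{\mu\lambda},\qquad
K_{\mu\lambda}=(e_\lambda^*\otimes1)(1_{\lambda^*}\otimes M_{\lambda,\mu^*}\otimes1_\mu)(1\otimes e_\mu).
\end{equation}
This is the operator of \cite[Theorem 3.1.17]{BK}, or its inverse, with the summands of $A$ rescaled to make it unitary. Let $S_j$ be $S$ applied to the $j$-th factor $A$. It represents a mapping class supported in the $j$-th handle which takes $a_j$ to a curve $b_j$ meeting $a_j$ once. The diagram of $\Tr(K_{\mu\lambda}^*K_{\mu\lambda})$ is an unlink with labels $\lambda,\mu$, divided by $d_\lambda d_\mu$. Hence
\begin{equation}\label{S norm}
\Tr(S_{\mu\lambda}^*S_{\mu\lambda})=m_\lambda m_\mu .
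\end{equation}

Let ${\mathcal S}$ be the finite set of the curves $b_j$ and $\gamma_J$; it contains the $a_j$. The twists along these curves generate $\MM^n_g$, see \cite[Section 4.4]{FM}.

\section{The anomaly and almost invariant vectors}\label{anomaly}

We recall how two relations between Dehn twists act under $\rho_k$, and then prove theorem \ref{invariant theorem}(b). The lantern relator $R_1$ is the product of the four boundary twists of a four-holed sphere and the inverses of three interior twists. The chain relator is $R_2=(\tau_a\tau_b\tau_c)^4\tau_d^{-1}\tau_e^{-1}$, where $a,b,c$ is a chain of curves in a two-holed torus with boundary $d\cup e$. Their total exponents are $1$ and $10$. Let $c(k)=k\dim G/r$ be the central charge. The following lemma is well known (cf.\ \cite{MR}, \cite{Ge}); we include the argument to fix the constant.

\begin{lemma}\label{relators}
For any embeddings of these subsurfaces in $\Sigma$ and any boundary labels, $\rho_k(R_1)=1$ and $\rho_k(R_2)=e^{\pi i c(k)}$.
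\end{lemma}

\begin{proof}
Let $Y$ be one of the two subsurfaces. By the gluing axiom it suffices to compute the relator on the space of $Y$ for each labelling of $\partial Y$. All these spaces occur, tensored with their duals, in the space of the double of $Y$. There the relator acts by a single scalar. So we may take all labels trivial, that is, cap off $Y$.

For the sphere every twist is then the identity. For the torus $a$ becomes isotopic to $c$, and $R_2$ becomes $(\tau_a\tau_b\tau_a)^4$. The operators $e^{-2\pi ic(k)/24}\,T_k(\gamma)$ define a linear representation of $SL(2,{\mathbb Z})$ \cite[Chapter 3]{BK}. Thus this relator of length $12$ acts by $e^{\pi ic(k)}$.
\end{proof}

\noindent
{\em Proof of theorem} \ref{invariant theorem}(b).
We follow Harer's proof that the mapping class group is perfect \cite[Section 5.1]{FM}. Since $g\geq3$, both subsurfaces can be embedded so that all curves in $R_1$ and $R_2$ are nonseparating. The word $R_2R_1^{-10}$ has total exponent zero. Replace each letter $\tau_\gamma$ in it by $u_\gamma\tau_{a_1}u_\gamma^{-1}$, where $u_\gamma$ is a word in the twists along ${\mathcal S}$ which takes $a_1$ to $\gamma$. In the resulting word $w$ every generator has total exponent zero. The word does not depend on $k$ or on the labels. By (\ref{conjugation}) and lemma \ref{relators}, $\rho_k(w)=e^{\pi ic(k)}$.

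Let $v\in V_k$ be a unit vector and let $t_\gamma$, $\gamma\in{\mathcal S}$, be complex numbers of modulus one. Replacing $T_k(\gamma)$ by $t_\gamma^{-1}T_k(\gamma)$ does not change $\rho_k(w)$. The triangle inequality gives
$$\max_{\gamma\in{\mathcal S}}\|T_k(\gamma)v-t_\gamma v\|\ \geq\ \frac{|e^{\pi ic(k)}-1|}{{\rm length}(w)} .$$
Since $c(k)\to\dim G$, which is odd, the numerator tends to $2$.
\qed

\section{Labels of size $\sqrt r$ and their positions}\label{position}

This section describes the braiding of objects whose labels are $O(\sqrt r)$. We construct a limit category and a functor from it to Hilbert spaces. The main statement is lemma \ref{position lemma}.

Fix a nonprincipal ultrafilter on the set of levels. All limits in this section are taken along it, and a sequence need only be defined on a set belonging to it. An object of the category $\CC_\infty$ is a sequence of objects $X_k\in\CC_k$ whose simple summands $\lambda$ satisfy $|\lambda|=O(\sqrt r)$ uniformly. A morphism is a bounded sequence of morphisms, modulo the sequences whose norm tends to zero. Composition, adjoints, tensor products, braidings and twists are defined termwise. By the classical limit, $\Rep G$ is a full subcategory of $\CC_\infty$, on which $\sigma$ is the flip. The letters $W,W'$ will denote its objects.

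For irreducible $W$ the space $\Hom(W,X)$ has the inner product $f'^*f\in\End(W)={\mathbb C}$. Define the Hilbert space
$$F(X)=\bigoplus_{W\ {\rm irreducible}}\Hom(W,X)\otimes W .$$
Then $F$ is a functor to unitary representations of $G$. It preserves adjoints, does not increase norms, and is the identity on $\Rep G$. Also $F(X)^G=\Hom(\one,X)$. The vectors $F(f)u$, with $f\colon W\to X$ and $u\in W$, span a dense subspace of $F(X)$. The formula
$$F(f)u\boxtimes F(f')u'=F(f\otimes f')(u\otimes u')$$
preserves inner products, since these are computed by morphisms of $\Rep G$. It therefore defines isometries $\boxtimes\colon F(X)\otimes F(Y)\to F(X\otimes Y)$, which are natural and associative.

If $Y=W$ the isometry is onto. Indeed, by duality in $\Rep G$, every morphism $W'\to X\otimes W$ is a morphism $W'\to W'\otimes W^*\otimes W$ of $\Rep G$ followed by one of the form $f\otimes1_W$. We identify
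$$F(X\otimes W)=F(X)\otimes W .$$
For irreducible $W$ one has $\ptr_Wf=d_W(1\otimes e^*)(f\otimes1)(1\otimes e)$ for any isometry $e\colon\one\to W\otimes W^*$. Hence $F$ takes $\ptr_W$ to the usual partial trace.

By a {\em $\g$-valued operator} $z$ we mean bounded commuting self-adjoint operators $z_\alpha$ indexed by an orthonormal basis $t_\alpha$ of $\g$. Its joint spectrum is a compact subset of $\g$.

\begin{lemma}\label{position lemma}
For every product $X=X_1\otimes\cdots\otimes X_s$ in $\CC_\infty$ there are $G$-equivariant $\g$-valued operators $z^1,\ldots,z^s$ on $F(X)$, the {\em positions} of the factors, with the following properties.
\begin{itemize}
\item[(a)] They commute with each other.
\item[(b)] If consecutive factors are regarded as one, their positions add. A factor belonging to $\Rep G$ has position zero.
\item[(c)] If $f$ is a morphism between two products of consecutive factors, possibly empty, then $F(1\otimes f\otimes1)$ intertwines the total positions of these products, and the positions of each of the other factors.
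\item[(d)] The maps $\boxtimes$ intertwine the positions of all factors.
\item[(e)] For an interval $J$ of factors, $F(\theta_J)=\exp\big(\pi i\,|\sum_{j\in J}z^j|^2\big)$.
\item[(f)] If $X_j$ is a sequence of simple objects $\lambda$ and $x=\lim x_\lambda$ lies in the open Weyl chamber, then the spectrum of $z^j$ lies in the adjoint orbit of $x$.
\end{itemize}
\end{lemma}

\begin{proof}
{\em Construction.} For irreducible $W$ the summands of $\lambda\otimes W$ have the form $\lambda+\nu$ with $\nu$ a weight of $W$. On such a summand
\begin{equation}\label{eigenvalue}
\Omega_{\lambda,W}/\sqrt r=(x_\lambda,\nu)+O(r^{-1/2}),
\end{equation}
with an error depending only on $W$. So $\Omega_{X_j,W}/\sqrt r$ is bounded for every $W$. Put $Y=X_{j+1}\otimes\cdots\otimes X_s$ and define endomorphisms of $X\otimes W$ at level $k$ by
\begin{equation}\label{xi}
\xi^j_W=(1\otimes\sigma_{Y,W})^{-1}\Big(1\otimes\frac{\Omega_{X_j,W}}{\sqrt r}\otimes1_Y\Big)(1\otimes\sigma_{Y,W}),\qquad L^j_W=e^{2\pi i\xi^j_W/\sqrt r}.
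\end{equation}
By (\ref{twist}), $L^j_W$ is the action of the pure braid in which the strand $W$ goes once around $X_j$. We have $L^j_W=1+O(r^{-1/2})$, and in $\CC_\infty$
\begin{equation}\label{derivative}
2\pi i\,\xi^j_W=\sqrt r\,(L^j_W-1).
\end{equation}
Thus a product of such braids gives the sum of the corresponding $\xi$'s.

On three strands let $M_{12}$, $M_{23}$ be the double braidings of adjacent strands, and let $M_{13}=(1\otimes\sigma)^{-1}(M\otimes1)(1\otimes\sigma)$. The braid relation gives
\begin{equation}\label{cabling}
M_{Y_1,Y_2\otimes Y_3}=M_{13}M_{12},\qquad M_{Y_1\otimes Y_2,Y_3}=M_{23}M_{13}.
\end{equation}
On $X\otimes W\otimes W'$ consider
$$L^j=L^j_W\otimes1,\qquad L'^j=(1\otimes\sigma_{W,W'})^{-1}(L^j_{W'}\otimes1)(1\otimes\sigma_{W,W'}).$$
The first identity in (\ref{cabling}) says that $L^j_{W\otimes W'}=L'^jL^j$. Since $\sigma_{W,W'}$ is the flip in $\CC_\infty$, on $F(X)\otimes W\otimes W'$ we get
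$$F(\xi^j_{W\otimes W'})=F(\xi^j_W)_{12}+F(\xi^j_{W'})_{13},$$
where the subscripts indicate the tensor factors acted on. Moreover $\xi^j_W$ is natural in $W$.

By Tannaka duality, a natural family $E_W\in\End(W)$ with $E_{W\otimes W'}=E_W\otimes1+1\otimes E_{W'}$ is the action of a unique element of $\gc$. Apply this to the matrix coefficients of $F(\xi^j_W)$ in the factor $F(X)$. It follows that
\begin{equation}\label{z}
F(\xi^j_W)=\sum_\alpha z^j_\alpha\otimes(t_\alpha)_W
\end{equation}
with $z^j_\alpha$ independent of $W$. Taking for $W$ the adjoint representation $\gc$ shows that the $z^j_\alpha$ are bounded and self-adjoint. They transform equivariantly because $F(\xi^j_W)$ commutes with $G$.

(a) We show that all the $z^j_\alpha$ commute, including those with the same $j$. Let $\Delta$ be the plane with $s$ punctures and let $\Gamma$ be the group of pure braids of two points $W,W'$ in $\Delta$. It is generated by the $L^j$, the $L'^j$ and $M=M_{W,W'}$. Each of its elements therefore acts as $1+O(r^{-1/2})$. Since $\Omega_{W,W'}$ is bounded, for each $\beta\in\Gamma$
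$$\beta M^{\pm1}\beta^{-1}=1\pm2\pi i\,\Omega_{W,W'}/r+O(r^{-3/2}).$$
The kernel of $\Gamma\to\pi_1(\Delta\times\Delta)$ is normally generated by a meridian of the diagonal, that is, by $M$. For any $j,l$ the group commutator of $L^j$ and $L'^l$ lies in this kernel. So it is a product of conjugates of $M^{\pm1}$, independent of $k$. The exponents add up to the linking number of the strands $W$ and $W'$, which vanishes on a commutator. The terms of order $1/r$ cancel, and
$$L^jL'^l-L'^lL^j=O(r^{-3/2}).$$
By (\ref{derivative}), $F(\xi^j_W)_{12}$ commutes with $F(\xi^l_{W'})_{13}$. Now take $W=W'=\gc$ in (\ref{z}).

(b) The first statement follows from the second identity in (\ref{cabling}). The second holds because $\Omega_{W',W}$ is bounded.

(c) Regard the source and the target of $f$ as single factors, using (b). The morphisms (\ref{xi}) are natural in every factor.

(d) Consider $F(X)\otimes F(Y)\to F(X\otimes Y)$. For a factor of $Y$, the morphism (\ref{xi}) for $X\otimes Y$ is $1_X$ tensored with the one for $Y$. The claim then follows from the naturality and associativity of $\boxtimes$. For a factor of $X$, note that $v\boxtimes F(f)u=F(1\otimes f)(v\otimes u)$ for $f\colon W\to Y$. By (c) we may therefore assume $Y=W$. The position of $X_j$ in $X\otimes W$ is defined by the braids $L'^j$. These give $F(\xi^j_{W'})_{13}$, so the position is $z^j\otimes1$.

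(e) By (b) we may assume $J=\{j\}$. Take $W=\gc$, so that $\tr(y_W^2)=\kappa|y|^2$ for $y\in\g$, with $\kappa>0$. By (\ref{twist}) and (\ref{eigenvalue}), uniformly for bounded $x_\lambda$,
$$2-M_{\lambda,W}-M_{\lambda,W}^{-1}=\frac{4\pi^2}r\Big(\frac{\Omega_{\lambda,W}}{\sqrt r}\Big)^2+O(r^{-2}).$$
By (\ref{hopf}) and $d_W=\dim W+O(r^{-2})$, the partial trace of the left side is
$$2d_W-\sum_\nu2\cos\frac{2\pi(x_\lambda,\nu)}{\sqrt r}=\frac{4\pi^2}r\,\kappa|x_\lambda|^2+O(r^{-2}).$$
Also $C_\lambda/r=|x_\lambda|^2-|\delta|^2/r$. When the strand $W$ is closed up, the braidings $\sigma_{Y,W}^{\pm1}$ in (\ref{xi}) cancel by an isotopy. Hence in $\CC_\infty$
$$\ptr_W\big((\xi^j_W)^2\big)=\kappa\cdot1\otimes (C_{X_j}/r)\otimes1 .$$
By (\ref{z}), $F$ takes the left side to $\kappa|z^j|^2$. Divide by $\kappa$ and exponentiate.

(f) Fix an irreducible $W$ and an integer $N\geq1$. The distance from $\lambda$ to the walls tends to infinity. So $\lambda\otimes W$ is the sum of the $\lambda+\nu$ over all weights $\nu$ of $W$ with multiplicity, and $d_{\lambda+\nu}/d_\lambda\to1$ by (\ref{dimensions}). By (\ref{eigenvalue}), $\ptr_W((\xi^j_W)^N)$ is the scalar
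$$\sum_\nu\frac{d_{\lambda+\nu}}{d_\lambda}\big((x_\lambda,\nu)+O(r^{-1/2})\big)^N\longrightarrow\tr(x_W^N).$$
Thus $\tr(y_W^N)=\tr(x_W^N)$ for every $y$ in the spectrum of $z^j$. These functions of $y$, together with the constants, span the invariant polynomials on $\g$. The invariant polynomials separate the orbits.
\end{proof}

\begin{lemma}\label{distribution}
Let $\lambda_1,\ldots,\lambda_s$ be sequences of simple objects such that each $x_{\lambda_j}$ has a limit in the open Weyl chamber, with adjoint orbit $O_j$. Let $e=e_{\lambda_1}\otimes\cdots\otimes e_{\lambda_s}$, a unit vector in $F(\lambda_1^*\otimes\lambda_1\otimes\cdots\otimes\lambda_s^*\otimes\lambda_s)$. The joint spectral measure of the $2s$ positions in the vector $e$ is the distribution of
$$(-x_1,x_1,\ldots,-x_s,x_s),$$
where the $x_j\in O_j$ are independent and uniformly distributed.
\end{lemma}

\begin{proof}
By lemma \ref{position lemma}(d) the measure is a product over $j$, so assume $s=1$. By (c), applied to $e_{\lambda_1}\colon\one\to\lambda_1^*\otimes\lambda_1$, the sum of the two positions annihilates $e$. The distribution of the second position is carried by $O_1$, by (f). It is $G$-invariant because $e$ is.
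\end{proof}

\section{The metaplectic representation as a limit}\label{metaplectic}

We first describe $\Theta$ explicitly; see \cite[Chapter 4]{Fo} for background. We then construct the maps $I_k$ and prove theorems \ref{convergence theorem} and \ref{invariant theorem}(a).

Orient $a_j$ as the boundary of the hole of $\Sigma_0$ labelled $\lambda_j$. The hole labelled $\lambda_j^*$ then has homology class $-a_j$. Orient $b_j$ so that $\tau_{a_j}(b_j)=b_j-a_j$ in homology. With the intersection form normalized by $a_j\cdot b_j=1$, we have $\tau_\gamma(\gamma')=\gamma'-(\gamma\cdot\gamma')\gamma$.

On functions of $x=(x_1,\ldots,x_g)\in\g^g$ put $\hat a_j=x_j$ and $\hat b_j=\frac1{2\pi i}\nabla_{x_j}$. Extend $\gamma\mapsto\hat\gamma$ linearly to $H_1(\widehat\Sigma;{\mathbb Z})$. Each $\hat\gamma$ has $\dim G$ commuting self-adjoint components. Define
$$T(\gamma)=e^{\pi i|\hat\gamma|^2}.$$
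The canonical commutation relations give $T(\gamma)\hat\gamma'\,T(\gamma)^{-1}=\hat\gamma'-(\gamma\cdot\gamma')\hat\gamma$. Let $\Theta(w)$ be the product of the $T(\gamma)^{\pm1}$ corresponding to a word $w$. Then
\begin{equation}\label{limit conjugation}
T(w(\gamma))=\Theta(w)\,T(\gamma)\,\Theta(w)^{-1}.
\end{equation}
If $w$ acts trivially on homology, $\Theta(w)$ commutes with the irreducible Schr\"odinger representation on $L^2(\g^g)$ and is a scalar. This is the projective representation $\omega^{\otimes\dim G}$. It commutes with $G$ and so acts on $\HH$.

Write $\int_{O_\lambda}$ for the average over the adjoint orbit of $x_\lambda$, and put $O_\bl=\prod O_{\lambda_j}$ and $m_\bl=\prod m_{\lambda_j}$.

\begin{lemma}\label{riemann}
If $f$ is continuous with compact support on $\g^s$, then
$$\sum_{\bl=(\lambda_1,\ldots,\lambda_s)} m_\bl\int_{O_\bl}f\ \longrightarrow\ \int_{\g^s}f(x)\,dx\qquad(k\to\infty).$$
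\end{lemma}

\begin{proof}
By (\ref{dimensions}), uniformly for bounded $x_\lambda$,
$$m_\lambda=(1+o(1))\,\frac{{\rm covol}(P)}{r^{\ell/2}}\,{\rm vol}(x_\lambda),\qquad {\rm vol}(x)=\prod_{\alpha>0}\frac{2\pi(x,\alpha)^2}{(\delta,\alpha)} .$$
The points $x_\lambda$ in a bounded set are the points of the lattice $P/\sqrt r$ in the open Weyl chamber. The function ${\rm vol}(x)$ is the Riemannian volume of the orbit of $x$, and is the density on the chamber in Weyl's integration formula for $\g$ \cite[Section 3.14]{DK}. So the sums are Riemann sums for the integral.
\end{proof}

{\bf Test vectors.} Let $p\colon\g^g\to U$ be a $G$-equivariant polynomial. We lift it to a morphism $p_\bl\colon X_\bl\to X_\bl\otimes U$ of $\CC_k$. Take $W=\gc$. Let $\iota\colon{\mathbb C}\to W\otimes W^*=\End(W)$ send $1$ to the identity, and let $\varpi\colon\End(W)\to W$ be an equivariant left inverse of $y\mapsto y_W$. With $\xi^j_W$ defined by (\ref{xi}) for the factor $\lambda_j$, set
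$$\zeta^j=(1\otimes\varpi_k)(\xi^j_W\otimes1)(1\otimes\iota_k)\colon X_\bl\longrightarrow X_\bl\otimes W .$$
Write $p$, once and for all, as a sum of terms $f(x_{j_1}\otimes\cdots\otimes x_{j_N})$ with $f\in\Hom_G(W^{\otimes N},U)$. Define $p_\bl$ as the corresponding sum of the morphisms
$$(1\otimes f_k)(\zeta^{j_1}\otimes1)\cdots(\zeta^{j_{N-1}}\otimes1)\,\zeta^{j_N}.$$
For any sequence $\bl$ with bounded $x_{\lambda_j}$ and any ultrafilter, these are morphisms of $\CC_\infty$. By (\ref{z}), $F(\zeta^j)v=\sum_\alpha z^j_\alpha v\otimes t_\alpha$, where $z^j$ is the position of $\lambda_j$. Therefore
\begin{equation}\label{polynomial}
F(p_\bl)=p(z^1,\ldots,z^g)\colon F(X_\bl)\longrightarrow F(X_\bl)\otimes U .
\end{equation}

Let $\phi$ be continuous with compact support in the product of $g$ open Weyl chambers, and extend it to a $G^g$-invariant function on $\g^g$. Call $\psi=\phi\, p\in\HH$ a {\em test vector}; the choice of $\phi$ and $p$ is part of the data. Test vectors span a dense subspace of $\HH$, by the Stone--Weierstrass theorem and averaging over $G$. With $e_\bl=e_{\lambda_1}\otimes\cdots\otimes e_{\lambda_g}$, define
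$$[\psi]_k=\sum_\bl\sqrt{m_\bl}\;\phi(x_{\lambda_1},\ldots,x_{\lambda_g})\;p_\bl\, e_\bl\ \in V_k .$$
Let ${\mathcal F}_j$ be the unitary Fourier transform in the variable $x_j$, with kernel $e^{-2\pi i(x_j,y)}$.

\begin{lemma}\label{coefficients}
For test vectors $\psi,\psi'$, as $k\to\infty$,
\begin{align*}
\langle[\psi]_k,[\psi']_k\rangle&\longrightarrow\langle\psi,\psi'\rangle,\\
\langle T_k(\gamma_J)[\psi]_k,[\psi']_k\rangle&\longrightarrow\langle T(\gamma_J)\psi,\psi'\rangle,\\
\langle S_j[\psi]_k,[\psi']_k\rangle&\longrightarrow\langle{\mathcal F}_j\psi,\psi'\rangle .
\end{align*}
\end{lemma}

\begin{proof}
Let $\psi=\phi p$ and $\psi'=\phi'p'$. Put
\begin{equation}\label{holes}
(y_1,\ldots,y_{2g+n})=(-x_1,x_1,\ldots,-x_g,x_g,0,\ldots,0).
\end{equation}
If $\gamma\subset\Sigma_0$ encloses a set $J$ of holes, then $\hat\gamma=\pm\sum_{l\in J}y_l$. We claim that for an interval $J$, possibly empty,
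\begin{equation}\label{twist limit}
\langle\theta_J\,p_\bl e_\bl,\ p'_\bl e_\bl\rangle=\int_{O_\bl}e^{\pi i|\sum_{l\in J}y_l|^2}\langle p(x),p'(x)\rangle+o(1),
\end{equation}
uniformly while the $x_{\lambda_j}$ stay in a compact subset of the open chamber.

Suppose not. Then for an infinite set of levels there are $\bl$ for which the error is bounded away from zero. Choose an ultrafilter containing this set. By (\ref{polynomial}), the left side tends along it to $\langle F(\theta_J)p(z)e_\bl,p'(z)e_\bl\rangle$, computed in $F(X_\bl)\otimes U$. By lemma \ref{position lemma}(b), (d), (e) and lemma \ref{distribution}, this is the average of the integrand in (\ref{twist limit}) over the limiting orbits. That average is also the limit of the integrals on the right, a contradiction.

Multiply (\ref{twist limit}) by $m_\bl\,\phi\,\overline{\phi'}$ and sum over $\bl$. By lemma \ref{riemann} the total weight is bounded and the main terms converge. This gives the second assertion and, for empty $J$, the first.

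For the third, let $\bl'$ be $\bl$ with $\lambda_j$ replaced by $\mu$, and let $\bl''$ be $\bl$ with $\mu$ inserted after $\lambda_j$. Let $u\colon X_\bl\to X_{\bl''}$ insert $e_\mu$ and let $u'\colon X_{\bl'}\to X_{\bl''}$ insert $e_{\lambda_j}$. By (\ref{S matrix}), $K_{\mu\lambda_j}$ acts as $u'^*M_{\lambda_j,\mu^*}u$. Also $ue_\bl=u'e_{\bl'}=e_{\bl''}$. In $\CC_\infty$, lemma \ref{position lemma}(c) lets us move $u$ past $p(z)$ and $u'$ past $p'(z)$. By (\ref{twist}) and lemma \ref{position lemma}(e), $M_{\lambda_j,\mu^*}$ becomes $e^{2\pi i(z,z')}$, where $z,z'$ are the positions of $\lambda_j$ and $\mu^*$. Apply lemma \ref{distribution} to $\bl''$ and argue by contradiction as before. Uniformly on compact subsets of the open chambers,
$$\langle K_{\mu\lambda_j}\,p_\bl e_\bl,\ p'_{\bl'}e_{\bl'}\rangle=\int_{x\in O_\bl}\int_{y\in O_\mu}e^{-2\pi i(x_j,y)}\langle p(x),p'(x')\rangle+o(1),$$
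where $x'$ is $x$ with $x_j$ replaced by $y$. In $\langle S_j[\psi]_k,[\psi']_k\rangle$ this term is multiplied by $\phi(x)\overline{\phi'(x')}$ and by
$$\sqrt{m_\bl}\,\sqrt{m_{\bl'}}\,\sqrt{m_{\lambda_j}m_\mu}=m_{\bl''}.$$
Lemma \ref{riemann} with $s=g+1$ completes the proof.
\end{proof}

\noindent
{\em Proof of theorem} \ref{convergence theorem}.
We may assume $\HH\neq0$. Choose linearly independent test vectors $\psi_1,\psi_2,\ldots$ with dense span. Let $\HH_N$ be the span of the first $N$ of them, or all of $\HH$ if there are fewer. By lemma \ref{coefficients}, for fixed $N$ the linear map $\HH_N\to V_k$, $\psi_l\mapsto[\psi_l]_k$, has norm tending to $1$. Choose $N(k)\to\infty$ so slowly that this remains true for $N=N(k)$. Divide the map by its norm and precompose it with the orthogonal projection onto $\HH_{N(k)}$. This defines $I_k$ for large $k$. By approximation with vectors in $\bigcup\HH_N$,
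$$\langle I_k\psi,I_k\psi'\rangle\to\langle\psi,\psi'\rangle\quad(\psi,\psi'\in\HH),\qquad \|I_k\psi-[\psi]_k\|\to0\quad(\psi\ \text{a test vector}).$$

For uniformly bounded operators $B_k$ on $V_k$ and a bounded operator $B$ on $\HH$, write $B_k\to B$ if $\|B_kI_k\psi-I_kB\psi\|\to0$ for all $\psi$. This relation is preserved by products, and by inverses of unitaries. If $B_k$ and $B$ are unitary, it is enough to check that $\langle B_kI_k\psi,I_k\psi'\rangle\to\langle B\psi,\psi'\rangle$ for test vectors. Indeed this then holds for all $\psi,\psi'$, and
$$\|B_kI_k\psi-I_kB\psi\|^2=\|I_k\psi\|^2+\|I_kB\psi\|^2-2\,{\rm Re}\,\langle B_kI_k\psi,I_kB\psi\rangle\longrightarrow0 .$$
So lemma \ref{coefficients} gives $T_k(\gamma_J)\to T(\gamma_J)$ and $S_j\to{\mathcal F}_j$. Consequently
$$T_k(b_j)=S_jT_k(a_j)S_j^{-1}\longrightarrow{\mathcal F}_j\,e^{\pi i|x_j|^2}{\mathcal F}_j^{-1}=T(b_j),$$
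and $\rho_k(w)\to\Theta(w)$ for every word $w$ in the twists along ${\mathcal S}$.

It remains to treat arbitrary curves. The action of a framed pure braid with linking matrix $(n_{jl})$ converges to multiplication by $\exp\big(\pi i\sum_{j,l} n_{jl}(y_j,y_l)\big)$, with $y$ as in (\ref{holes}). This is because both sides are multiplicative in the braid, and the statement holds for the twists of intervals. Hence $T_k(\gamma)\to T(\gamma)$ for all $\gamma\subset\Sigma_0$. By the classification of surfaces, every simple closed curve is the image of such a curve under a mapping class. Now apply (\ref{conjugation}) and (\ref{limit conjugation}).
\qed

\medskip

\noindent
{\em Proof of theorem} \ref{invariant theorem}(a).
First we check that $\HH\neq0$. If $g=0$, then $\HH=U^G$ has the dimension of $V_k$ for large $k$. If $g\geq1$, then $V_k\neq0$ forces the center of $G$ to act trivially on $U$. Then $U$ has a nonzero vector of weight zero, which gives nonzero equivariant maps from the regular orbits in $\g$ to $U$.

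If $w$ represents an element of $\II^n_g$, then $\Theta(w)$ is a scalar $t_w$. By theorem \ref{convergence theorem},
\begin{equation}\label{torelli}
\|\rho_k(w)I_k\psi-t_wI_k\psi\|\longrightarrow0\qquad\text{for every }\psi\in\HH .
\end{equation}
This proves the first statement.

Let $\Sigma$ be closed and $g\geq2$, and let $\gamma$ be the separating curve enclosing the holes $\lambda_1^*,\lambda_1$. Take the test vectors $\psi=\phi$ and $\psi'=\phi\cdot(x_1,x_2)$ with $\phi\neq0$. The vector $v_k=[\psi]_k$ has the trivial label on $\gamma$. Let $E$ be the projection of $\lambda_1^*\otimes\lambda_1$ onto its summands of type $\gc$. Then $F(E)$ is the projection onto the $\gc$-isotypic subspace, and this subspace contains the vectors $z^1_\alpha e_{\lambda_1}$. By lemma \ref{position lemma}(d),
$$(z^1,z^2)\,e_\bl=\sum_\alpha z^1_\alpha e_{\lambda_1}\boxtimes z^2_\alpha e_{\lambda_2}\boxtimes e_{\lambda_3}\boxtimes\cdots\boxtimes e_{\lambda_g},$$
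so this vector is fixed by $F(E\otimes1)$. As in the proof of lemma \ref{coefficients}, it follows that $v_k'=(E\otimes1)[\psi']_k$ satisfies $\|v'_k-[\psi']_k\|\to0$.

By (\ref{torelli}) the vectors $v'_k\otimes\bar v_k$, once normalized, are almost invariant under the Torelli group. They are exact eigenvectors of its element $\tau_\gamma$, with eigenvalue $\theta_{\gc}=e^{2\pi ih/r}\neq1$. So they are orthogonal to all fixed vectors.
\qed

\section{Tight sequences}\label{tight}

To show that $\HH$ accounts for all tight sequences, we cut off the labels along both the $a_j$ and the $b_j$ and compare Hilbert--Schmidt norms, denoted $\|\cdot\|_2$.

Let $\chi\colon\g\to[0,1]$ be a continuous radial function with compact support. Let $\chi_k(\gamma)$ act on $V_k$ by $\chi(x_\lambda)$ on the summand where $\gamma$ has label $\lambda$. For a test vector, $\chi_k(a_j)[\psi]_k=[\chi(x_j)\psi]_k$. Hence $\chi_k(a_j)\to\chi(\hat a_j)$. By conjugation,
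\begin{equation}\label{cutoff}
\chi_k(\gamma)\longrightarrow\chi(\hat\gamma)\qquad\text{for every nonseparating }\gamma .
\end{equation}
Put $B_k=\prod_j\chi_k(b_j)\chi_k(a_j)$ on $V_k$ and $B=\prod_j\chi(\hat b_j)\chi(\hat a_j)$ on $\HH$, so that $B_k\to B$.

\begin{lemma}\label{HS}
$\|B_k\|_2\to\|B\|_2<\infty$.
\end{lemma}

\begin{proof}
Let $\chi$ also denote the endomorphism of $A$ equal to $\chi(x_\lambda)$ on $\lambda^*\otimes\lambda$. Then $B_k$ is induced by $Q^{\otimes g}$, where $Q=S\chi S^{-1}\chi$. For a dominant weight $\nu$, let $\eta_k(\nu)$ be the squared Hilbert--Schmidt norm of $Q$ on $\Hom(\nu,A)$. Terms in which $\nu$ is not an object of $\CC_k$ are read as zero. Let $\eta(\nu)$ be the squared norm of $\chi(\hat b)\chi(\hat a)$ on $\Hom_G(\nu,L^2(\g))$. Decomposing each factor $A$, respectively $L^2(\g)$, gives
\begin{equation}\label{norms}
\|B_k\|_2^2=\sum_{\boldsymbol\nu}N_k({\boldsymbol\nu})\prod_j\eta_k(\nu_j),\qquad \|B\|_2^2=\sum_{\boldsymbol\nu}N({\boldsymbol\nu})\prod_j\eta(\nu_j).
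\end{equation}
Here $N_k({\boldsymbol\nu})$ and $N({\boldsymbol\nu})$ are the multiplicities of $\one$ in $\nu_1\otimes\cdots\otimes\nu_g\otimes U$, in $\CC_k$ and in $\Rep G$.

For the one-holed torus with label $\nu^*$ the two sides of (\ref{norms}) are $\eta_k(\nu)$ and $\eta(\nu)$. The maps $I_k$ take a finite orthonormal family to an asymptotically orthonormal one, and $B_k\to B$. Hence $\liminf\eta_k(\nu)\geq\eta(\nu)$. On the other hand, by (\ref{S norm}) and lemma \ref{riemann},
$$\sum_\nu d_\nu\,\eta_k(\nu)=\Tr(Q^*Q)=\Big(\sum_\lambda m_\lambda\,\chi(x_\lambda)^2\Big)^2\longrightarrow\Big(\int_\g\chi^2\Big)^2=\sum_\nu\dim\nu\cdot\eta(\nu).$$
The last equality holds because the integral kernel of $\chi{\mathcal F}^{-1}\chi$ on $L^2(\g)$ has modulus $\chi(x)\chi(y)$.

Put $f_k(\nu)=d_\nu\eta_k(\nu)$ and $f(\nu)=\dim\nu\cdot\eta(\nu)$. Since $d_\nu\to\dim\nu$, we have $\liminf f_k\geq f$. By dominated convergence,
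$$\sum|f_k-f|=\sum(f_k-f)+2\sum(f-f_k)^+\longrightarrow0 .$$
So $\prod_jf_k(\nu_j)\to\prod_jf(\nu_j)$ in $\ell^1$. Finally, $N_k({\boldsymbol\nu})/\prod d_{\nu_j}$ is at most the quantum dimension of $U$, which is bounded, and it converges for each ${\boldsymbol\nu}$ to $N({\boldsymbol\nu})/\prod\dim\nu_j$. The lemma now follows from (\ref{norms}).
\end{proof}

\noindent
{\em Proof of theorem} \ref{tight theorem}.
If $\chi=1$ on a large ball, then $\chi(\hat\gamma)\psi$ is close to $\psi$. So (\ref{cutoff}) shows that $I_k\psi$ is tight.

Conversely let $v_k$ be tight. Pass to a subsequence along which $I_k^*v_k$ converges weakly to some $\psi\in\HH$. Then $u_k=v_k-I_k\psi$ is tight, and $\langle u_k,I_k\psi'\rangle\to0$ for all $\psi'\in\HH$. Suppose that $u_k$ does not tend to zero. Passing to a further subsequence and rescaling, we may assume $\|u_k\|=1$.

If $\psi_1,\ldots,\psi_N$ are orthonormal, the Gram matrix of $u_k,I_k\psi_1,\ldots,I_k\psi_N$ tends to the identity. Hence by lemma \ref{HS}
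$$\limsup\|B_ku_k\|^2+\sum_{l=1}^N\|B\psi_l\|^2\ \leq\ \lim\|B_k\|_2^2=\|B\|_2^2 .$$
Letting the $\psi_l$ exhaust an orthonormal basis gives $B_ku_k\to0$, for every $\chi$. But $B_k$ is a product of contractions, so
$$\|u_k-B_ku_k\|\leq\sum_j\big(\|u_k-\chi_k(a_j)u_k\|+\|u_k-\chi_k(b_j)u_k\|\big).$$
By tightness the right side is eventually less than $1/2$ if $\chi=1$ on a large enough ball. This is a contradiction.
\qed

\medskip

\noindent
{\em Proof of corollary} \ref{not omega}.
Consider the three disjoint curves $a_1$, $a_2$ and $\gamma$, where $\gamma$ encloses the holes $\lambda_1,\lambda_2^*$ and has class $\pm(a_1-a_2)$. Suppose that a tight sequence as in the statement exists. Pass to a subsequence along which the phases of these three twists converge, and apply theorem \ref{tight theorem}. We get $\psi\in\HH$ whose spectral measure on $U(1)^3$ for the three twists is a translate of that of $f$.

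Both measures are images of absolutely continuous measures under the map
$$(x_1,x_2)\longmapsto\big(e^{\pi i|x_1|^2},\,e^{\pi i|x_2|^2},\,e^{\pi i|x_1-x_2|^2}\big).$$
For $\psi$ the variables lie in $\g$. The map is then a submersion wherever $x_1,x_2$ are linearly independent, so the measure is absolutely continuous. For $f$ the variables lie in ${\mathbb R}$, and the image of the map has measure zero. This is impossible since $f\neq0$.
\qed

\section{Comments and questions}\label{comments}

{\bf 1. The remaining cases.} We do not know whether the $\rho_k$ have almost invariant vectors for the closed surface of genus two. There the lantern relation cannot be embedded with all curves nonseparating. We also do not know the answer for $g\geq3$ when $\dim G$ is even, since then $e^{\pi ic(k)}\to1$. Such vectors could not be tight, by theorem \ref{tight theorem}, because $T(a_1)$ has no eigenvectors.

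{\bf 2. Property (T).} The anomaly cancels in $\rho_k\otimes\bar\rho_k$, so theorem \ref{invariant theorem}(b) says nothing about these linear representations. They are the ones used in Andersen's preprint \cite{A}, which announces that mapping class groups do not have property (T); the recent paper \cite{N} lists that question as open for $g\geq3$. Our limit cannot provide a counterexample, since $\Theta\otimes\bar\Theta$ factors through $Sp(2g,{\mathbb Z})$, which has property (T) for $g\geq2$.

{\bf 3. Other limits.} Corollary \ref{not omega} concerns tight sequences only. It leaves open whether $\omega$ can be reached through vectors with larger labels. More generally, which representations of $Sp(2g,{\mathbb Z})$ are Fell limits of the $\rho_k$? An answer would follow from a description of all sequences which are almost invariant under the Torelli group.

\begin{thebibliography}{GJTW}

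\bibitem[A]{A} J.~E. Andersen, {\em Mapping class groups do not have Kazhdan's property (T)}, arXiv:0706.2184.

\bibitem[AMU]{AMU} J.~E. Andersen, G. Masbaum and K. Ueno, {\em Topological quantum field theory and the Nielsen--Thurston classification of $M(0,4)$}, Math. Proc. Cambridge Philos. Soc. 141 (2006).

\bibitem[BK]{BK} B. Bakalov and A. Kirillov, Jr., {\em Lectures on tensor categories and modular functors}, Amer. Math. Soc., 2001.

\bibitem[C1]{C1} L. Charles, {\em Asymptotic properties of the quantum representations of the modular group}, arXiv:1005.3447.

\bibitem[C2]{C2} L. Charles, {\em Asymptotic properties of the quantum representations of the mapping class group}, arXiv:1005.3452.

\bibitem[CL]{CL} D. Cheptea and T.~T.~Q. Le, {\em A TQFT associated to the LMO invariant of three-dimensional manifolds}, arXiv:math/0508220.

\bibitem[CM]{CM} F. Costantino and B. Martelli, {\em An analytic family of representations for the mapping class group of punctured surfaces}, arXiv:1210.2666.

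\bibitem[DR]{DR} S. Doplicher and J.~E. Roberts, {\em A new duality theory for compact groups}, Invent. Math. 98 (1989).

\bibitem[DK]{DK} J.~J. Duistermaat and J.~A.~C. Kolk, {\em Lie groups}, Springer, 2000.

\bibitem[FM]{FM} B. Farb and D. Margalit, {\em A primer on mapping class groups}, Princeton Univ. Press, 2012.

\bibitem[Fo]{Fo} G.~B. Folland, {\em Harmonic analysis in phase space}, Princeton Univ. Press, 1989.

\bibitem[FK]{FK} M. Freedman and V. Krushkal, {\em On the asymptotics of quantum $SU(2)$ representations of mapping class groups}, Forum Math. 18 (2006); arXiv:math/0409503.

\bibitem[Ge]{Ge} S. Gervais, {\em Presentation and central extensions of mapping class groups}, Trans. Amer. Math. Soc. 348 (1996).

\bibitem[GM]{GM} P.~M. Gilmer and G. Masbaum, {\em Irreducible factors of modular representations of mapping class groups arising in integral TQFT}, Quantum Topol. 5 (2014).

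\bibitem[GJTW]{GJTW} S. Guan, Q. Jia, J. Tian and Y.-N. Wang, {\em Large-level limit of doubled Chern--Simons theory, Part I: Regular sector, boundaries and interfaces}, arXiv:2610.26735.

\bibitem[MN]{MN} J. March\'e and M. Narimannejad, {\em Some asymptotics of topological quantum field theory via skein theory}, Duke Math. J. 141 (2008); arXiv:math/0604533.

\bibitem[MR]{MR} G. Masbaum and J.~D. Roberts, {\em On central extensions of mapping class groups}, Math. Ann. 302 (1995).

\bibitem[Mu]{Mu} M. M\"uger, {\em Galois theory for braided tensor categories and the modular closure}, Adv. Math. 150 (2000).

\bibitem[N]{N} P.~W. Nowak, {\em Property (T) and nonlinearity of mapping class group quotients}, arXiv:2609.12196.

\bibitem[Ro]{Ro} L. Rozansky, {\em A contribution of the trivial connection to the Jones polynomial and Witten's invariant of 3d manifolds, II}, Comm. Math. Phys. 175 (1996).

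\bibitem[Sa]{Sa} R. Santharoubane, {\em Limits of the quantum $SO(3)$ representations for the one-holed torus}, J. Knot Theory Ramifications 21 (2012).

\bibitem[Tu]{Tu} V.~G. Turaev, {\em Quantum invariants of knots and 3-manifolds}, de Gruyter, 1994.

\bibitem[We]{We} H. Wenzl, {\em $C^*$ tensor categories from quantum groups}, J. Amer. Math. Soc. 11 (1998).

\end{thebibliography}

\end{document}
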